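\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\port}{port}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{Routing in Trees Requires Labels of Size $\log n+\Omega((\log\log n)^2)$,\\ and a New Lower Bound for Ancestry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gawrychowski, Janczewski and {\L}opusza\'nski (SODA 2021) gave a routing labeling scheme for trees of size $\log n+O((\log\log n)^2)$, against a lower bound of $\log n+\Omega(\log\log n)$. We prove that their second-order term is optimal: every routing labeling scheme for trees has size $\log n+\Omega((\log\log n)^2)$. For ancestry, we raise the lower bound $\log n+\log\log n-O(1)$ of Alstrup, Bille and Rauhe (SODA 2003) to $\log n+(\frac32-o(1))\log\log n$. Our proof also shows that induced-universal graphs for the comparability graphs of rooted trees need $n(\log n)^{3/2-o(1)}$ vertices. For ancestry schemes that describe the descendants of a vertex by a bounded number of intervals, we obtain the coefficient $2$, which is tight.

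The known schemes round the sizes of subtrees and lose a small fraction of the labels at every scale. We show that a loss of this kind is forced on every decoder, and that the losses multiply. For every $d$ we construct a random tree with far fewer than $d$ vertices that almost never fits in a given set of fewer than $d$ labels. The failure probability is small enough to use the tree as a building block at the next scale.
\end{abstract}

\section{Introduction}

A labeling scheme gives each vertex of a graph a binary string, its label, so that a decoder can answer a query about two vertices from their labels, without access to the graph. The \emph{size} of the scheme is the length of the longest label it uses on $n$-vertex inputs. Three queries on rooted trees are classical. \emph{Adjacency} asks whether $u$ and $v$ are joined by an edge, and \emph{ancestry} asks whether $u$ is an ancestor of $v$. In \emph{routing}, the encoder also numbers the edges at every vertex $u$ with the \emph{ports} $1,\dots,\deg(u)$, and the query asks for the port of the first edge on the path from $u$ to $v$. All three have optimal size $(1+o(1))\log n$, so the interest lies in the second-order term. For adjacency, this term measures the factor by which a smallest induced-universal graph exceeds $n$~\cite{KNR92}.

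\subsection{Previous Work}

For adjacency in trees, Alstrup, Dahlgaard and Knudsen~\cite{ADK17} showed that the second-order term is $O(1)$. For graphs of bounded treewidth, Rotbart~\cite{Rot26} recently lowered it from $O(\log\log n)$~\cite{GL07} to $O(\log\log^\ast n)$. He proved that layouts in which subtrees are contiguous force nested intervals of logarithmic depth, and then avoided this barrier by moving subtrees. His result is our starting point. The best schemes for routing and ancestry also place subtrees in contiguous intervals of rounded length, and one may ask whether their second-order terms are due to this layout as well.

For routing, Fraigniaud and Gavoille~\cite{FG01} obtained size $O(\log n)$, and Thorup and Zwick~\cite{TZ01} obtained $\log n+O(\log n\log\log\log n/\log\log n)$. Gawrychowski, Janczewski and {\L}opusza\'nski~\cite{GJL21} reached $\log n+O((\log\log n)^2)$. The only lower bound was $\log n+\Omega(\log\log n)$, so the order of the second-order term remained open.

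For ancestry, the size $2\log n$ of~\cite{KNR92} was reduced to $\log n+O(\sqrt{\log n})$~\cite{AAKMR06}, then to $\log n+O(\log\log n)$ by Fraigniaud and Korman~\cite{FK16}, and then to $\log n+2\log\log n+3$ by Dahlgaard, Knudsen and Rotbart~\cite{DKR15}. The lower bound $\log n+\log\log n-O(1)$ is due to Alstrup, Bille and Rauhe~\cite{ABR05}, and we are not aware of any later improvement.

\subsection{Our Contribution}

Our main result determines the order of the second-order term for routing.

\begin{theorem}\label{thm:routing}
Every routing labeling scheme for trees has size $\log n+\Omega((\log\log n)^2)$. This holds even if ports may be arbitrary integers and only queries from a vertex to its descendants must be answered.
\end{theorem}

The scheme of~\cite{GJL21} supplies the matching upper bound.

\begin{corollary}
The optimal size of a routing labeling scheme for trees is $\log n+\Theta((\log\log n)^2)$.
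\end{corollary}

The same method shows that the bound of~\cite{ABR05} for ancestry is not tight. The \emph{comparability graph} of a rooted tree joins every vertex to all its proper ancestors.

\begin{theorem}\label{thm:ancestry}
Every ancestry labeling scheme for trees has size at least
\[
\log n+\tfrac32\log\log n-O(\log\log\log n).
\]
Moreover, a graph that contains the comparability graph of every $n$-vertex rooted tree as an induced subgraph has $\Omega\bigl(n(\log n)^{3/2}/(\log\log n)^{20}\bigr)$ vertices.
\end{theorem}

We call an ancestry scheme an \emph{$r$-interval scheme} if its labels can be linearly ordered so that, for every label $x$, the labels that the decoder declares to be descendants of $x$ form at most $r$ intervals. The scheme of~\cite{DKR15} is a $1$-interval scheme, and it is optimal in this class up to the third-order term.

\begin{theorem}\label{thm:interval}
For every fixed $r\ge1$, every $r$-interval ancestry labeling scheme for trees has size at least $\log n+2\log\log n-O(\log\log\log n)$.
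\end{theorem}

Theorems~\ref{thm:routing} and~\ref{thm:ancestry} assume nothing about the labels or the decoder. For unrestricted ancestry schemes we do not close the gap: the coefficient of $\log\log n$ lies between $3/2$ and $2$.

\paragraph{What is new.} The argument of~\cite{ABR05} exhibits about $\log n$ trees that cannot share many labels, and adds up their contributions. Our argument is multiplicative: it gains a small factor at every scale. Recursive lower bounds are familiar when the universal object is itself a tree, as in~\cite{GKLPS18}. For a general decoder, the obstacle is that the labels available to a subtree are chosen by an encoder who has seen that subtree. We overcome it with an induction hypothesis that covers every set of labels, with an error probability that survives a union bound over the choices of the encoder.

\subsection{Our Methods}

For every number $d$, the \emph{demand}, we build a random tree that is unlikely to fit in any given set of fewer than $d$ labels. It is assembled from trees of smaller demand, whose demands add up to slightly less than $d$. The ratio between demand and size therefore grows with $d$.

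In routing, the label of the root splits the available labels into one part per port. With fewer than $d$ labels there are fewer than $d$ such partitions, so the root can anticipate only about $\log d$ bits of information about its subtrees. We toss $\Theta(\log d)$ coins, each of which decides whether a group of subtrees is slightly shrunk. For most of the coins, the root has to leave room for the larger outcome. Put $\sigma=\ln d$. We spread the groups so that a subtree of demand $de^{-x}$ is shrunk by a factor $e^{\theta x}$, where $\theta=\Theta(\ln\sigma/\sigma)$. Integrating $\theta$ over $\sigma$ gives the term $(\ln\sigma)^2$ (Section~\ref{sec:routing}).

In ancestry there are no ports, but if few labels are wasted, the descendant sets of the top vertices must form an almost exact hierarchy of partitions. As in~\cite{ABR05} we use long paths. They force many labels to have almost the same descendant set, so only few different sets are available. An entropy inequality shows that few sets form few hierarchies (Section~\ref{sec:count}), too few to match randomly chosen demands (Section~\ref{sec:ancestry}). Routine estimates of the parameters are collected in the appendix.

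\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. Every vertex is an ancestor of itself, so an ancestry scheme gives distinct labels to distinct vertices. Two vertices are \emph{incomparable} if neither is an ancestor of the other.

\subsection{Hosts}

For a fixed $n$, a scheme of size $f$ has fewer than $2^{f+1}$ labels. We bound the number of labels, using only the following properties of the decoder.

\begin{definition}
A \emph{routing host} is a finite set $\cL$ of labels with a function $\port$ on $\cL\times\cL$. A rooted tree $T$ \emph{fits in} $E\subseteq\cL$ if there is a map $\varphi:V(T)\to E$ such that, for every vertex $u$ and all proper descendants $v,v'$ of $u$, we have $\port(\varphi(u),\varphi(v))=\port(\varphi(u),\varphi(v'))$ if and only if $v$ and $v'$ descend from the same child of $u$.
\end{definition}

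\begin{definition}
An \emph{ancestry host} is a finite set $\cL$ of labels with a set $D(x)\subseteq\cL$ for every $x\in\cL$. A rooted forest $F$ \emph{fits in} $E\subseteq\cL$ if there is an injective map $\varphi:V(F)\to E$ such that $\varphi(v)\in D(\varphi(u))$ whenever $u$ is a proper ancestor of $v$, and $\varphi(v)\notin D(\varphi(u))$ whenever $u$ and $v$ are incomparable. It is an \emph{$r$-interval host} if, in some linear order of $\cL$, every $D(x)$ is a union of at most $r$ intervals.
\end{definition}

A routing scheme gives a routing host in which every $n$-vertex tree fits. An ancestry scheme gives such an ancestry host, where $D(x)$ is the set of labels declared to be descendants of $x$. So does an induced-universal graph for the comparability graphs, where $D(x)$ is the neighborhood of $x$. In both settings, a valid map $\varphi$ stays valid when we delete leaves or restrict it to the subtree of a vertex. In particular, all trees with fewer than $n$ vertices fit as well.

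\subsection{Demands}

Both constructions define a random instance for every real $d\ge d_1$, where $d_1$ is a large constant. For $d_1\le d<d_1^2$ the instance is trivial. For $d\ge d_1^2$ it is built from instances with demands in $[\sqrt d,d/2]$, so we may argue by induction on $\lfloor\log d\rfloor$. Throughout,
\[
\sigma=\ln d\qquad\text{and}\qquad L=\ln\sigma .
\]
Inside the constructions, asymptotic notation refers to $d\to\infty$ and is uniform in all indices. We first choose $d_1$ so that all estimates hold for $d\ge d_1^2$. We then choose a constant $K\ge1$ so that the trivial instances satisfy the stated bound on their size. No estimate depends on $K$.

\section{Routing}\label{sec:routing}

Fix a routing host, and let $c=1/16000$.

\begin{proposition}\label{prop:routing}
For every $d\ge d_1$ there is a random tree $T_d$, in which every inner vertex has at least two children, such that
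\begin{enumerate}[label=(\alph*)]
\item $\Pr[T_d\text{ fits in }E]\le d^{-20}$ for every set $E$ of fewer than $d$ labels;
\item the expected number of leaves of $T_d$ is at most $s(d)=Kd\exp(-c(\ln\ln d)^2)$.
\end{enumerate}
\end{proposition}

For $d<d_1^2$ we take a star with $\lceil d\rceil$ leaves. Its leaves need distinct labels, so it never fits in $E$. In the rest of this section, $d\ge d_1^2$.

\subsection{The Hard Trees}

Let $B=\lceil200\sigma\rceil$ and $\theta=L/(400\sigma)$. For $0\le t\le B$ let
\[
x_t=4L(1+\theta)^t,\qquad a_t=de^{-x_t},\qquad \delta_t=\theta x_t ,
\]
so that $a_{t+1}=a_te^{-\delta_t}$. Sums over $t$ range over $0\le t<B$. Let
\[
\Delta=\frac{d}{\sum_t(1/\delta_t-1/4)}\qquad\text{and}\qquad n_t=\Bigl\lceil\frac{\Delta}{\delta_ta_t}\Bigr\rceil .
\]
The root of $T_d$ has $B$ \emph{groups} of children, and group $t$ has $n_t$ members. For every group we toss an independent fair coin, which makes the group \emph{high} or \emph{low}. All children in group $t$ have demand $a_t$ if the group is high, and $a_{t+1}$ if it is low. The subtree of a child of demand $a$ is an independent copy of $T_a$.

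The numbers $n_t$ are chosen so that every coin changes the total demand by about the same amount $\Delta$. The following estimates are proved in Appendix~\ref{app:routing}.

\begin{lemma}\label{lem:rest}
\begin{enumerate}[label=(\alph*)]
\item $\sqrt d\le a_B<\dots<a_0\le d/2$. Moreover $a_0=o(\Delta)$ and $\delta_t=o(1)$.
\item $d+B\Delta/4\le\sum_tn_ta_t\le d+B\Delta/4+o(\Delta)$, and $\sum_tn_t\le d$.
\item Both $n_ta_t\delta_t$ and $n_t(a_t-a_{t+1})$ equal $(1+o(1))\Delta$.
\end{enumerate}
\end{lemma}

\subsection{The Trees Do Not Fit}

Fix a set $E$ with $|E|<d$. The \emph{parts} of a label $x\in E$ are the non-empty sets of the form $\{y\in E:\port(x,y)=q\}$. They partition $E$. If $T_d$ fits in $E$ with root label $x$, then the subtrees of the children fit in distinct parts of $x$. A child is \emph{lucky} if its subtree fits in a part, of any label in $E$, whose size is less than the demand of the child.

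\begin{lemma}\label{lem:rlucky}
With probability at least $1-d^{-21}$, at most two children are lucky.
\end{lemma}
\begin{proof}
Condition on the coins. There are fewer than $d^2$ parts, and every demand is at least $\sqrt d$. By induction, a given child is lucky with probability at most $d^2\cdot d^{-10}=d^{-8}$. These events are independent, and there are at most $d$ children. Hence three children are lucky with probability at most $(d\cdot d^{-8})^3$.
\end{proof}

For real $y>0$, let $A_x(y)$ be the number of parts of $x$ of size at least $y$. Then
\begin{equation}\label{eq:area}
\int_0^\infty A_x(y)\,dy=|E|<d .
\end{equation}
Let $p_t=n_0+\dots+n_{t-1}$. We say that $x$ \emph{serves} group $t$ if $A_x(a_t)\ge p_{t+1}-2$. This depends only on $x$ and $E$, and not on the random tree.

\begin{lemma}\label{lem:serve}
Suppose that $T_d$ fits in $E$ with root label $x$, and that at most two children are lucky. Then $x$ serves every high group, and at least $40\sigma$ groups are not served by $x$.
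\end{lemma}
\begin{proof}
The children that are not lucky occupy distinct parts of $x$, each at least as large as their demand. Every child in the groups $0,\dots,t-1$ has demand at least $a_t$, so $A_x(a_t)\ge p_t-2$ for $0\le t\le B$. If group $t$ is high, its children also have demand $a_t$, so $x$ serves it.

Let $U$ be the set of groups not served by $x$. For $a_{t+1}<y\le a_t$ we have $A_x(y)\ge p_{t+1}-2$ if $t\notin U$, and $A_x(y)\ge p_{t+1}-2-n_t$ if $t\in U$. For $y\le a_B$ we have $A_x(y)\ge p_B-2$. Since $\sum_tp_{t+1}(a_t-a_{t+1})+p_Ba_B=\sum_tn_ta_t$, equation~\eqref{eq:area} gives
\[
d>\sum_tn_ta_t-2a_0-\sum_{t\in U}n_t(a_t-a_{t+1}) .
\]
By Lemma~\ref{lem:rest}, this implies $(1+o(1))|U|\Delta\ge B\Delta/4-o(\Delta)$. Hence $|U|\ge B/5\ge40\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:routing}(a)]
Consider a label $x\in E$ that leaves at least $40\sigma$ groups unserved. All these groups are low with probability at most $2^{-40\sigma}\le d^{-27}$. By Lemmas~\ref{lem:rlucky} and~\ref{lem:serve} and a union bound over $x$, the tree fits in $E$ with probability at most $d^{-21}+d\cdot d^{-27}\le d^{-20}$.
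\end{proof}

\subsection{The Trees Are Small}

\begin{proof}[Proof of Proposition~\ref{prop:routing}(b)]
On $[\sigma/2,\sigma]$, the derivative of $\tau\mapsto c(\ln\tau)^2$ is at most $4cL/\sigma=\theta/10$. A child in group $t$ has demand $a=de^{-x}$ with $x\le x_{t+1}\le\sigma/2$. Therefore
\[
\frac{s(a)}{a}\le\frac{s(d)}{d}\,e^{\theta x_{t+1}/10}\le\frac{s(d)}d\Bigl(1+\frac{\delta_t}{9}\Bigr),
\]
where we used $\theta x_{t+1}=(1+\theta)\delta_t$ and $\theta,\delta_t=o(1)$. By induction, the expected number of leaves is at most $s(d)/d$ times
\[
\sum_t\Bigl(n_ta_t-\frac{n_t(a_t-a_{t+1})}2+\frac{n_ta_t\delta_t}9\Bigr)
=d+\Bigl(\frac14-\frac12+\frac19+o(1)\Bigr)B\Delta\le d .
\]
The equality follows from Lemma~\ref{lem:rest}(b,c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
Let $n$ be large, and let $d=n\exp(c(\ln\ln n)^2)/(4K)$. Then $d\ge n$, so $4s(d)\le n$. By Markov's inequality, with probability at least $1/2$ the tree $T_d$ has at most $2s(d)$ leaves, and hence at most $n$ vertices. In that case it fits in the set $\cL$ of all labels of the scheme. Since $d^{-20}<1/2$, Proposition~\ref{prop:routing}(a) gives $|\cL|\ge d$. Thus the size of the scheme is at least $\log d-1=\log n+\Omega((\log\log n)^2)$.
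\end{proof}

\section{Counting Hierarchies}\label{sec:count}

Let $k=2^w\ge2$, and consider the complete binary tree with $k$ leaves. Let $\cF$ be a family of at most $M$ subsets of a non-empty finite set $Y$, where $M\ge1$. A \emph{hierarchy in $\cF$} assigns a set $S_\nu$ to every node $\nu$ so that the root gets $Y$, every other node gets a member of $\cF$, and the set of an inner node is the disjoint union of the sets of its two children. A hierarchy is determined by the sets of its leaves, so there are at most $M^k$ of them. We need a better exponent.

Kane and Tao~\cite{KT17} bounded the number of solutions of $A=A_1\sqcup A_2$ in a family of sets by reducing the problem to a one-point ground set. We follow the same plan for a whole tree of splits. Below, $H$ denotes Shannon entropy.

\begin{lemma}\label{lem:count}
There are at most $M^{2k/3}$ hierarchies in $\cF$.
\end{lemma}
\begin{proof}
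Let $f(p)=p\log(1/p)$, with $f(0)=0$, and let $h(p)=f(p)+f(1-p)$. The function $p\mapsto f(1-p)$ is concave and vanishes at $0$. Hence, for $p,q\ge0$ with $0<s=p+q\le1$, we have $f(1-p)\ge sf(1-p/s)=sf(q/s)$, and likewise $f(1-q)\ge sf(p/s)$. Since $sf(p/s)+sf(q/s)=f(p)+f(q)-f(s)$, we obtain
\begin{equation}\label{eq:pair}
h(p)+h(q)\ge2f(p)+2f(q)-f(p+q),
\end{equation}
which also holds for $p=q=0$.

Let $X$ be a random leaf with any distribution, and let $X_\nu$ indicate that $\nu$ is an ancestor of $X$. Leaves have height $0$. Let $H_j$ be the entropy of the ancestor of $X$ at height $j$, and let $C_j$ be the sum of $H(X_\nu)$ over the nodes of height $j$. Summing~\eqref{eq:pair} over the pairs of siblings of height $j$ gives $H_j\le(C_j+H_{j+1})/2$. As $H_w=0$, iterating gives
\begin{equation}\label{eq:point}
H(X)\le\sum_\nu\omega_\nu H(X_\nu),
\end{equation}
where $\nu$ ranges over the non-root nodes and $\omega_\nu=2^{-j-1}$ for a node of height $j$.

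Now choose a hierarchy uniformly at random, assuming that one exists. Write $Y=\{1,\dots,m\}$, and let $X^i$ be the leaf whose set contains $i$. The hierarchy is determined by $X^1,\dots,X^m$, and $S_\nu$ is equivalent to $X^1_\nu,\dots,X^m_\nu$. We apply~\eqref{eq:point} to the conditional distributions of $X^i$, and then condition on less:
\begin{align*}
H(X^1,\dots,X^m)&=\sum_iH(X^i\mid X^1,\dots,X^{i-1})
\le\sum_\nu\omega_\nu\sum_iH(X^i_\nu\mid X^1,\dots,X^{i-1})\\
&\le\sum_\nu\omega_\nu\sum_iH(X^i_\nu\mid X^1_\nu,\dots,X^{i-1}_\nu)
=\sum_\nu\omega_\nu H(S_\nu).
\end{align*}
Finally, $H(S_\nu)\le\log M$ and $\sum_\nu\omega_\nu\le\sum_{j\ge0}2^{-j-1}\cdot k2^{-j}=2k/3$.
\end{proof}

For unions of few intervals the exponent drops to $k/2$, because every endpoint is shared by two sets.

\begin{lemma}\label{lem:countint}
If $Y$ is linearly ordered and every member of $\cF$ is a union of at most $r$ intervals, then there are at most $2k^{rk}M^{k/2}$ hierarchies in $\cF$.
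\end{lemma}
\begin{proof}
The sets of the leaves split $Y$ into at most $rk$ maximal runs. List the leaves that own the runs, from left to right. There are at most $2k^{rk}$ such lists. Fix one, and choose a hierarchy with this list uniformly at random. It is determined by the positions of the boundaries between consecutive runs. Each boundary touches runs of two different leaves, and the set of a leaf determines all boundaries that touch its runs.

Shearer's lemma~\cite{CGFS86} states that if each of several random variables belongs to at least two of a collection of subsets, then their joint entropy is at most half the sum of the entropies of the subsets. Hence the entropy of the hierarchy is at most $\frac k2\log M$.
\end{proof}

\section{Ancestry}\label{sec:ancestry}

We prove Theorems~\ref{thm:ancestry} and~\ref{thm:interval} together. Fix an ancestry host. For a general host let $\gamma=3/2$ and $r=0$. For an $r$-interval host let $\gamma=2$. Constants may depend on $r$. Define
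\[
\Lambda(\sigma)=\sigma^\gamma/(\ln\sigma)^{2r+20}.
\]

\begin{proposition}\label{prop:ancestry}
For every $d\ge d_1$ there is a random forest $F_d$ such that
\begin{enumerate}[label=(\alph*)]
\item $\Pr[F_d\text{ fits in }E]\le\exp(-(\ln d)^2)$ for every set $E$ of fewer than $d$ labels;
\item $F_d$ has at most $Kd/\Lambda(\ln d)$ vertices.
\end{enumerate}
\end{proposition}

For $d<d_1^2$ we take $\lceil d\rceil$ isolated vertices, which never fit in $E$. In the rest of the construction, $d\ge d_1^2$ and $\Lambda=\Lambda(\sigma)$.

\subsection{The Hard Forests}

Let $k=2^w$ be the power of two with $L\le k<2L$, and let
\[
\eta=\frac{L^2}{\sigma},\quad R=\lceil\sigma^2\rceil,\quad b=\frac{d}{R(1+\eta/2)},\quad a=\frac{b}{k+1/2},\quad
Q=\Bigl\lfloor\frac{\sigma}{L^8}\Bigr\rfloor,\quad \ell=\Bigl\lfloor\frac{\eta b}{16k\Lambda}\Bigr\rfloor .
\]
The forest $F_d$ consists of $R$ independent trees, each built as follows.
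\begin{enumerate}[label=(F\arabic*)]
\item Choose a \emph{profile} $j=(j_1,\dots,j_{k-1})$ uniformly from $\{0,\dots,Q-1\}^{k-1}$. Let $a_i=a(1+j_i/(2kQ))$ for $i<k$, and let $a_k=b-\sum_{i<k}a_i$. Then $a\le a_i\le3a/2$ for all $i\le k$.
\item Take the complete binary tree of depth $w+1$. We call its $4k-1$ vertices \emph{nodes}. The nodes of depth $1,\dots,w$ are \emph{upper}, those of depth $w$ are numbered $1,\dots,k$, and those of depth $w+1$ are \emph{terminal}. Replace every node by a downward path of $\ell$ vertices.
\item For each of the two terminal children of node $i$, attach an independent copy of $F_{a_i/2}$ below the last vertex of its path. We call these copies the \emph{hanging forests}. Their demands add up to $b$.
\end{enumerate}
The path of the root node is the \emph{top path}. The rest of the tree is a \emph{gadget}.

We also use the parameters $M=17k\Lambda$ and $m=\lfloor1/(16k\eta)\rfloor$. The following estimates are proved in Appendix~\ref{app:ancestry}.

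\begin{lemma}\label{lem:aest}
\begin{enumerate}[label=(\alph*)]
\item The demands of the hanging forests lie in $[a/2,3a/4]\subseteq[\sqrt d,d/2]$. Moreover $\ln(a/2)=\sigma-O(L)$ and $\eta b<a/4$.
\item $\eta b/\ell\le M\le\sigma^2$ and $d/\ell\le\sigma^5$.
\item $M^2\exp(-L^3\eta m/2)<1/2$.
\item $a/(2kQ)>(L^3+6)\eta b$.
\item $4(k^rM^{1/\gamma})^k\le\sigma^{-13}Q^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ancestry}(b)]
If $a'$ is the demand of a hanging forest, then $\sigma-O(L)\le\ln a'\le\sigma$, so $\Lambda(\ln a')\ge(1-O(L/\sigma))\Lambda\ge\Lambda/(1+\eta/4)$. By induction, each of the $R$ trees has at most
\[
4k\ell+\frac{Kb(1+\eta/4)}{\Lambda}\le\frac{Kb(1+\eta/2)}{\Lambda}=\frac{Kd}{R\Lambda}
\]
vertices.
\end{proof}

\subsection{Gadgets with Few Spare Labels}

Let $G$ be a random gadget, and fix a set $E$ with $|E|<(1+\eta)b$. For labels $x,x'\in E$ let
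\[
\dist(x,x')=|(D(x)\mathbin{\triangle}D(x'))\cap E| ,
\]
which satisfies the triangle inequality. A label $x\in E$ is \emph{big} if $|D(x)\cap E|\ge a$.

A \emph{cell} is obtained from $E$ by intersecting it with at most $4k$ sets of the form $D(x)$ or $\cL\setminus D(x)$, where $x\in E$, and then possibly removing all big labels. The gadget is \emph{lucky} if some hanging forest fits in a cell whose size is less than its demand.

\begin{lemma}\label{lem:alucky}
The gadget is lucky with probability at most $\exp(-\sigma^2/2)$.
\end{lemma}
\begin{proof}
There are at most $2(2|E|+1)^{4k}=\exp(O(\sigma L))$ cells and $2k$ hanging forests. Condition on the profile. By induction and Lemma~\ref{lem:aest}(a), a given forest fits in a given cell that is too small with probability at most $\exp(-(\sigma-O(L))^2)$. The claim follows by a union bound.
\end{proof}

A gadget that is not lucky leaves fewer than $\eta b$ labels to spare. This almost determines the sets $D(x)$ along its paths.

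\begin{lemma}\label{lem:tight}
Suppose that $G$ is not lucky and fits in $E$ by a map $\varphi$. For every non-root node $\nu$, let $x_\nu$ be the label of an arbitrary vertex on its path. There are disjoint sets $E_1,\dots,E_k\subseteq E$ with the following properties, where $W=E\setminus\bigcup_iE_i$, and $E_\nu$ is the union of the $E_i$ over the nodes $i$ that have $\nu$ as an ancestor.
\begin{enumerate}[label=(\alph*)]
\item $|E_i|\ge a_i$ for all $i$. Hence $|E|\ge b$, $|W|<\eta b$ and $|E_i\cup W|<a_i+\eta b$.
\item $E_\nu\subseteq D(x_\nu)\cap E\subseteq E_\nu\cup W$ for every upper node $\nu$.
\item The labels on the path of an upper node are big, and any two of them are at distance less than $\eta b$.
\item Fewer than $\eta b$ labels are big.
\end{enumerate}
\end{lemma}
\begin{proof}
For a terminal node $\tau$, let $C_\tau$ be the set of all $y\in E$ such that, for every non-root node $\nu$, we have $y\in D(x_\nu)$ if and only if $\nu$ is an ancestor of $\tau$. The sets $C_\tau$ are disjoint cells, each defined by $4k-2$ labels. The hanging forest below $\tau$ fits in $C_\tau$, so $|C_\tau|$ is at least its demand. Let $E_i$ be the union of $C_\tau$ over the two children $\tau$ of $i$. This gives (a) and (b).

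(c) By (a) and (b), the label $x_\nu$ of an upper node is big. Let $x$ be another label on the same path. Remove from every $C_\tau$ the labels that lie in exactly one of $D(x)$ and $D(x_\nu)$. The result is a cell in which the same hanging forest still fits. So at least $b$ labels of $E$ remain, and $\dist(x,x_\nu)<\eta b$. As $x_\nu$ was arbitrary on its path, (c) follows.

(d) Let $y$ be the label of a vertex in the hanging forest below $\tau$. This vertex is incomparable with the vertices of the other hanging forests, so for $\tau'\ne\tau$ the forest below $\tau'$ fits in the cell $C_{\tau'}\setminus D(y)$. Hence $|E\setminus D(y)|\ge b-3a/4$, and $|D(y)\cap E|<3a/4+\eta b<a$. Thus no hanging forest uses a big label. Each of them therefore fits in its cell $C_\tau$ with the big labels removed, and at least $b$ labels of $E$ are not big.
\end{proof}

\subsection{Few Profiles Fit}

Let $J$ be the set of profiles for which some outcome of the hanging forests gives a gadget that is not lucky and fits in $E$.

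\begin{lemma}\label{lem:profiles}
$|J|\le\sigma^{-13}Q^{k-1}$.
\end{lemma}
\begin{proof}
We may assume $J\ne\emptyset$. By Lemma~\ref{lem:tight}, we then have $|E|\ge b$, and fewer than $\eta b$ labels are big. We replace the labels on the paths by few representatives, and then pass to a sample of $E$ on which they form exact hierarchies.

\emph{Representatives.} Call a label \emph{popular} if at least $\ell$ big labels are at distance less than $\eta b$ from it. Let $Z$ be a maximal set of popular labels with pairwise distances at least $2\eta b$. The open balls of radius $\eta b$ around the members of $Z$ are disjoint, so $|Z|\le\eta b/\ell\le M$. The set $Z$ does not depend on the profile.

For every $j\in J$, fix a gadget that witnesses this, a map $\varphi$, and labels and sets as in Lemma~\ref{lem:tight}. For an upper node $\nu$, the label $x_\nu$ is popular by Lemma~\ref{lem:tight}(c). Hence there is $z_\nu(j)\in Z$ with $\dist(x_\nu,z_\nu(j))<2\eta b$. By Lemma~\ref{lem:tight}(a,b),
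\begin{equation}\label{eq:size}
\bigl|\,|D(z_i(j))\cap E|-a_i\bigr|<3\eta b\qquad\text{for }1\le i\le k .
\end{equation}
Let $W_j$ be the union of $W$ and the sets $(D(x_\nu)\mathbin{\triangle}D(z_\nu(j)))\cap E$ over the $2k-2$ upper nodes. Then $|W_j|<4k\eta b$. On $E\setminus W_j$, the sets $E_1,\dots,E_k$ form a partition, and $D(z_\nu(j))$ agrees with $E_\nu$ for every upper node $\nu$.

\emph{Sampling.} Choose $y_1,\dots,y_m\in E$ independently and uniformly. The \emph{trace} of $z\in Z$ is the set $\{s:y_s\in D(z)\}$. For a fixed $j$, the sample meets $W_j$ with probability at most $4k\eta m\le1/4$. So with probability at least $1/2$, it avoids $W_j$ for at least half of the profiles $j\in J$.

Since $|E|\le2b$, two members of $Z$ at distance at least $L^3\eta b$ have the same trace with probability at most $\exp(-L^3\eta m/2)$. By Lemma~\ref{lem:aest}(c), we can therefore fix a sample such that
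\begin{enumerate}[label=(\roman*)]
\item the set $J'$ of profiles $j\in J$ for which it avoids $W_j$ has size at least $|J|/2$;
\item any two members of $Z$ with the same trace are at distance less than $L^3\eta b$.
\end{enumerate}

\emph{Counting.} Let $\cF$ be the family of traces of the members of $Z$, on the ground set $Y=\{1,\dots,m\}$. For $j\in J'$, the traces of the labels $z_\nu(j)$ form a hierarchy in $\cF$. Suppose that two profiles in $J'$ give the same hierarchy. By (ii) and~\eqref{eq:size}, their values of $a_i$ differ by less than $(L^3+6)\eta b$ for every $i$. By Lemma~\ref{lem:aest}(d), the profiles are equal. So $|J'|$ is at most the number of hierarchies in $\cF$.

For a general host we apply Lemma~\ref{lem:count}. For an $r$-interval host we order $Y$ according to the labels $y_s$, so that every trace is a union of at most $r$ intervals, and we apply Lemma~\ref{lem:countint}. In both cases $|J'|\le2(k^rM^{1/\gamma})^k$. The claim now follows from (i) and Lemma~\ref{lem:aest}(e).
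\end{proof}

We combine the last three lemmas into one bound, valid for sets of every size.

\begin{corollary}\label{cor:gadget}
For every set $E$ of labels,
\[
\Pr[G\text{ fits in }E]\le\sigma^{-12\,((1+\eta)b-|E|)/(\eta b)} .
\]
\end{corollary}
\begin{proof}
If $|E|\ge(1+\eta)b$, the right side is at least $1$. If $b\le|E|<(1+\eta)b$, it is at least $\sigma^{-12}$, while the probability is at most $\exp(-\sigma^2/2)+\sigma^{-13}\le\sigma^{-12}$ by Lemmas~\ref{lem:alucky} and~\ref{lem:profiles}. If $|E|<b$, then by Lemma~\ref{lem:tight}(a) only a lucky gadget can fit. The probability is then at most $\exp(-\sigma^2/2)$, while the right side is at least $\sigma^{-24/\eta}=\exp(-24\sigma/L)$.
\end{proof}

\subsection{Many Gadgets}

A single gadget gains a factor $1+\eta$, but its error probability is too large to continue the induction. The $R$ independent gadgets reduce this probability, and the top paths pay for the union bound.

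\begin{proof}[Proof of Proposition~\ref{prop:ancestry}(a)]
Let $|E|<d=R(1+\eta/2)b$, and let $G_1,\dots,G_R$ be the gadgets of $F_d$. A tuple $(x_1,\dots,x_R)\in E^R$ defines the disjoint sets
\[
E^{(i)}=(E\cap D(x_i))\setminus\bigcup_{i'\ne i}D(x_{i'}) .
\]
Call the tuple \emph{good} if $G_i$ fits in $E^{(i)}$ for every $i$. The gadgets are independent and $\sum_i|E^{(i)}|<R(1+\eta/2)b$. By Corollary~\ref{cor:gadget}, a fixed tuple is therefore good with probability at most $\sigma^{-6R}$.

If $F_d$ fits in $E$, then every choice of one label from each top path is a good tuple, so there are at least $\ell^R$ good tuples. By Markov's inequality and Lemma~\ref{lem:aest}(b),
\[
\Pr[F_d\text{ fits in }E]\le(d/\ell)^R\sigma^{-6R}\le\sigma^{-R}\le\exp(-\sigma^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ancestry} and~\ref{thm:interval}]
Consider a host in which every $n$-vertex tree fits. Let $n$ be large, and let $d=n\Lambda(\ln n)/(2K)$. Since $\ln d=(1+o(1))\ln n$, the forest $F_d$ has fewer than $n$ vertices. Adding a path above its roots turns it into an $n$-vertex tree, so $F_d$ always fits in $\cL$. By Proposition~\ref{prop:ancestry}(a),
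\[
|\cL|\ge d=\Omega\bigl(n(\log n)^\gamma/(\log\log n)^{2r+20}\bigr).
\]
With $\gamma=3/2$ and $r=0$, this gives both parts of Theorem~\ref{thm:ancestry}. With $\gamma=2$, it gives Theorem~\ref{thm:interval}.
\end{proof}

\section{Concluding Remarks}

The second-order term for routing in trees is $\Theta((\log\log n)^2)$. We made no attempt to optimize the constant. For ancestry, the coefficient of $\log\log n$ remains open between $3/2$ and $2$. The value $3/2$ comes only from the exponent in Lemma~\ref{lem:count}, and we do not claim that this exponent is optimal. By Theorem~\ref{thm:interval}, a scheme with a coefficient below $2$ must give up contiguity, as the scheme of~\cite{Rot26} does, and it must use an unbounded number of intervals per vertex.

Our induction relies on the fact that a few labels near the root confine the labels of an entire subtree, at every scale. This fails for adjacency in sparse graphs, so the method gives no lower bound for the problem of~\cite{GL07,Rot26}. It would be interesting to apply it to nearest common ancestors~\cite{GKLPS18}, where even the coefficient of $\log n$ is unknown.

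\appendix

\section{Estimates for Section~\ref{sec:routing}}\label{app:routing}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
(a) We have $\theta B\le L/2+\theta$, so $x_t\le4Le^{\theta B}=O(L\sqrt\sigma)$. Hence $x_B\le\sigma/2$, which gives $a_B\ge\sqrt d$, and $\delta_t=O(L^2/\sqrt\sigma)=o(1)$. In particular, the denominator of $\Delta$ is positive and $B\Delta=o(d)$. Since $\delta_t\ge\delta_0=L^2/(100\sigma)$, we have $\Delta\ge d\delta_0/B\ge d/\sigma^2$. On the other hand $a_0=d/\sigma^4$, so $a_0\le d/2$ and
\[
\sum_ta_t\le Ba_0=O(d/\sigma^3)=o(\Delta).
\]

(b) By the definitions of $\Delta$ and $n_t$,
\[
\sum_t\Delta/\delta_t=d+B\Delta/4\qquad\text{and}\qquad \Delta/\delta_t\le n_ta_t\le\Delta/\delta_t+a_t .
\]
This gives the bounds on $\sum_tn_ta_t$. Moreover $\sum_tn_t\le2d/a_B\le2\sqrt d\le d$.

(c) The same inequalities give $\Delta\le n_ta_t\delta_t\le\Delta+a_t\delta_t=(1+o(1))\Delta$. Finally, $a_t-a_{t+1}=a_t(1-e^{-\delta_t})=(1+o(1))a_t\delta_t$.
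\end{proof}

\section{Estimates for Section~\ref{sec:ancestry}}\label{app:ancestry}

\begin{proof}[Proof of Lemma~\ref{lem:aest}]
(a) The demands are $a_i/2$ with $a\le a_i\le3a/2$, and $a=\Theta(d/(\sigma^2L))$. Since $b\le2ka$, we have $\eta b\le4L\eta a=o(a)$.

(b) The number $\eta b/(16k\Lambda)$ tends to infinity, so $\ell\ge\eta b/(17k\Lambda)=\eta b/M$. Next,
\begin{equation}\label{eq:M}
M\le34\,\sigma^\gamma L^{-2r-19}\le\sigma^2 .
\end{equation}
Hence $d/\ell\le2RM/\eta=O(\sigma^5/L^2)$, which is at most $\sigma^5$.

(c) Since $k\eta\to0$, we have $m\ge1/(17k\eta)$. So $L^3\eta m/2\ge L^2/68$, while $M^2\le e^{4L}$.

(d) We have $a\ge b/(2k)$, $k<2L$ and $Q\le\sigma/L^8$. Therefore
\[
\frac{a}{2kQ}\ge\frac{bL^8}{16L^2\sigma}=\frac{L^4}{16}\,\eta b>(L^3+6)\eta b .
\]

(e) By~\eqref{eq:M} and $1/2\le1/\gamma\le1$, we have $M^{1/\gamma}\le34\,\sigma L^{-r-19/2}$. Hence $k^rM^{1/\gamma}=O(\sigma L^{-19/2})$, which is at most $Q/L$. Since $k\ge L$ and $Q\le\sigma$,
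\[
\frac{4(k^rM^{1/\gamma})^k}{Q^{k-1}}\le4QL^{-k}\le4\sigma^{1-\ln L}\le\sigma^{-13}.\qedhere
\]
\end{proof}

\end{document}
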